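\documentclass[11pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,mathrsfs}

\newcommand{\FF}{{\mathbf F}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\Gm}{{\mathbf G}_{\rm m}}
\newcommand{\sA}{{\mathscr A}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sG}{{\mathscr G}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\kbar}{\overline{\kappa}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
  {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}%
   \selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\theoremstyle{plain}
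\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{Slopes and elevated rank in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An abelian variety over $K(T)$, with $K$ a global field, has
{\em elevated rank} if all but finitely many of its specializations over
$K$ have larger rank than it does. B.~Conrad, K.~Conrad and Helfgott found
non-isotrivial elliptic curves over $\kappa(u)(T)$, with $\kappa$ finite,
that have elevated rank provided the parity conjecture is true.

We give unconditional examples in higher dimension. For every finite field
$\kappa$ of characteristic at least $5$ we exhibit an abelian variety
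over $\kappa(u)(T)$ that has rank $0$ and no isotrivial factor, and whose
specializations at the points of $\PP^1(\kappa(u))$ all have one and the
same positive rank. For a constant twist of this family, every
specialization has rank $0$. All of these fibers satisfy the Birch and
Swinnerton-Dyer conjecture. The main point is that, although the
$L$-functions of the fibers have unbounded degree, the side of slope $1$
in their Newton polygons has constant length.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider an abelian variety $\sA$ over $K(T)$, where $K$ is a global
field. Away from finitely many $t\in\PP^1(K)$ it has good reduction, and
we write $\sA_t$ for the fiber. Following B.~Conrad, K.~Conrad and
Helfgott \cite{cch}, who considered elliptic curves, we say that $\sA$ has
{\it elevated rank} if
$$
\rank \sA_t(K) > \rank \sA(K(T))
$$
with only finitely many exceptions. Almost every fiber then carries
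points that no formula in $t$ accounts for.

Such families have been sought by means of root numbers. Cassels and
Schinzel \cite{cs} and Rohrlich \cite{rohrlich} gave families of quadratic
twists over $\QQ$ with generic rank $0$ and constant root number $-1$.
These families are isotrivial. It is explained in \cite{cch} that standard
conjectures leave no room for a non-isotrivial elliptic example over
$\QQ$, and the discovery of that paper is that over a rational function
field $\kappa(u)$ of odd characteristic there are non-isotrivial elliptic
curves with generic rank $1$ and constant root number $1$. In all of these
examples, points are obtained from root numbers by appeal to the parity
conjecture. (Over number fields, the finiteness of Tate--Shafarevich
groups has very recently been announced by OpenAI; see the introduction of
\cite{gehrunger}. We know of no counterpart over function fields.)

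One can do without the parity conjecture when the $L$-function has a
{\em simple} zero, since a Gross--Zagier formula is available over
function fields \cite{qiu}. To use it for elevated rank, however, we need
an upper bound for the analytic rank of all but finitely many fibers, and
such bounds are scarce. The authors of \cite{cch} expect their fibers to
have rank exactly $2$ outside a set of density $0$, and they leave even
this open \cite[Remark~1.2]{cch}. Non-vanishing theorems for quadratic
twists, such as \cite{kps}, allow an infinite set of exceptions. Ulmer
\cite[\S6]{ulmer} found non-isotrivial elliptic curves in small
characteristics that keep rank $0$ throughout a Kummer tower, but this
concerns only the parameters $t=u^n$.

In this paper we construct non-isotrivial families over $\kappa(u)$ in
which the rank of {\em every} fiber can be computed. To exclude products
with isotrivial examples we use the strongest form of the condition:
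$\sA$ is {\it totally non-isotrivial} if no non-zero isogeny factor of
$\sA$ over $\overline{K(T)}$ descends to $\overline K$.

The families are as follows. Let $\kappa$ be a finite field of
characteristic $p\ge5$, put $F=\kappa(u)$ and $m=p-1$, and fix
$c\in\kappa^\times$. For $b\ne0$ in a field containing $F$, let $C_b$ be
the smooth projective curve with affine equation
\begin{equation}\label{curve}
C_b:\quad u^{m/2}Y^p-Y=cX^m-c^{-1}b^mX^{-m}.
\end{equation}
Once a square root $v$ of $u$ is adjoined, the cyclic group
$G=\FF_p\times\FF_p^\times$ of order $pm$ acts on $C_b$: the first factor
translates $vY$ and the second multiplies $X$. Let $A_b$ be the largest
abelian subvariety of the Jacobian of $C_b$ on whose cohomology $G$ acts
through faithful characters. The substitution $v\mapsto-v$ normalizes $G$,
so $A_b$ is defined wherever $C_b$ is. Its dimension is $g=\phi(pm)$, with
$\phi$ denoting Euler's function. Over $F(T)$ we take
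\begin{equation}\label{family}
\sA=A_b,\qquad b=\frac{T^p-u}{T^p+u}.
\end{equation}
Let $r(c)\in\{0,1,2\}$ be the number of choices of sign for which
$\Nm_{\kappa/\FF_p}(\pm c)=1$.

\begin{theorem}\label{mainthm}
Let $\kappa$ be any finite field of characteristic $p\ge5$ and let
$c\in\kappa^\times$. The abelian variety $\sA$ in $(\ref{family})$ is
totally non-isotrivial, and $\sA(F(T))$ is finite. At every
$t\in\PP^1(F)$ it has good reduction, the group $\Sha(\sA_t/F)$ is finite,
and
$$
\rank\sA_t(F)=\ord_{s=1}L(\sA_t/F,s)=r(c)\,\frac g2.
$$
In particular, $\sA$ has elevated rank when $c=1$. When $c$ generates
$\kappa^\times$, every fiber has rank $0$.
\end{theorem}

The assertions about fibers are a special case of a theorem on
$A_b$ for $b\in F$. Call $b\in F^\times$ {\it admissible} if all its poles
are simple, it is a unit at $u=0$, and its value at $u=\infty$ lies in
$\FF_p^\times$.

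\begin{theorem}\label{bthm}
If $b\in F^\times$ is admissible then $\Sha(A_b/F)$ is finite and
$$
\rank A_b(F)=\ord_{s=1}L(A_b/F,s)=r(c)\,\frac g2 .
$$
\end{theorem}

\begin{remark}
By \cite{kt}, the Birch and Swinnerton-Dyer formula for the leading
coefficient also holds for these abelian varieties. The
degrees of their $L$-functions grow linearly with the height of $b$, so
the geometric bound for the rank says nothing uniform. Neither the upper
bound in Theorem \ref{mainthm} nor the absence of rank jumps in its last
sentence is a statement that the parity conjecture would supply.
\end{remark}

\begin{remark}
Our examples have dimension $g\ge8$. We do not prove the parity
conjecture, the elliptic curves of \cite{cch} remain conditional examples,
and we do not treat $p=2,3$. Here is an informal reason for leaving
dimension $1$. If the fibers of a rank $2$ local system have slopes
$\sigma$ and $1-\sigma$, one expects its $L$-function to have many
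reciprocal roots with slopes $\sigma$, $1-\sigma$, $1+\sigma$ and
$2-\sigma$. A non-isotrivial elliptic curve is ordinary, so $\sigma=0$ and
the slope $1$ is on this list. For $A_b$ we can take $\sigma=1/m$.
\end{remark}

\begin{remark}
The expression $T^p+u$ is borrowed from \cite{cch}. There it serves two
purposes: it has squarefree values, and it makes the M\"obius function
predictable. We need only the first property, since $A_b$ has no
multiplicative reduction.
\end{remark}

The proof has four steps.

\underline{Step 1}: The cohomology of $A_b$ is a sum of rank $2$ local
systems $\sG$ over $\kappa(v)$, each a pullback of a Kloosterman sheaf up
to twist. This gives non-isotriviality. A scaling symmetry of
(\ref{curve}) shows that the generic rank is $0$.

\underline{Step 2}: When $q=\#\kappa$ is a square, the $L$-function of
$\sG$ is a product of two self-dual factors of odd degree. The functional
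equation gives each factor a reciprocal root $\pm q$.

\underline{Step 3}: The $L$-function of $\sG$ is attached to an
exponential sum in two variables. Using Dwork's trace formula we show that
exactly two of its reciprocal roots have the same $p$-adic valuation as
$q$, and we find them to first order. They must be the roots from Step 2,
so the analytic rank is determined. The mechanism is a parity: the poles
of $b$, however numerous, contribute only slopes $W/m$ with $W$ odd,
whereas $m$ is even.

\underline{Step 4}: Each factor in Step 2 now has a simple central zero.
Qiu's Gross--Zagier formula yields a point of infinite order, and the
automorphisms of $C_b$ yield the others.

Step 1 occupies \S\ref{generic} and Step 2 occupies \S\ref{roots}.
Step 3, which is the heart of the matter, is in
\S\ref{dwork}--\S\ref{slope}, and Step 4 is in \S\ref{heegner}.
The technique of Step 3 descends from the work of Dwork \cite{dworkb} and
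Adolphson--Sperber \cite{as} on Kloosterman sums. The principle that a
Newton polygon can be read off from the leading terms along the polar
divisor is due to Wan \cite{wan1} for sums over tori. For sums in one
variable with several poles, see Zhu \cite{zhu} and Kramer-Miller--Upton
\cite{kmu}.

Throughout, $q=p^f$ is the size of $\kappa$ and $F'=\kappa(v)$, with
$v^2=u$. We fix a prime $\ell\ne p$ and regard $\overline\QQ$ as a subfield
of $\overline\QQ_\ell$. Characters of $\FF_p$ and $\FF_p^\times$ are
extended to larger finite fields by the trace and the norm, with no change
of notation. Over $\kbar$, a rescaling of $X$ removes $c$ from
(\ref{curve}), so {\em we take $c=1$ until the proof of Theorem
$\ref{bthm}$ at the end of} \S\ref{heegner}.

\section{Reduction and generic rank for $\sA$}\label{generic}

After adjoining $v$, put $y=vY$ and $Z=b/X$. The curve $C_b$ becomes
\begin{equation}\label{AS}
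y^p-y=v(X^m-Z^m),\qquad XZ=b.
\end{equation}
This is a $G$-cover of the line with coordinate $x=X^m$. It is \'etale
over $\Gm$ and totally ramified over $0$ and $\infty$.

\begin{lemma}\label{adm}
Let $t\in\PP^1(F)$ and $b(t)=(t^p-u)/(t^p+u)$. Then $b(t)$ is admissible,
$\sA$ has good reduction at $t$, and $\sA_t$ is isogenous to $A_{b(t)}$.
\end{lemma}

\begin{proof}
We have $b(0)=-1$ and $b(\infty)=1$. For other $t$, the element $b(t)$ lies
in $F^\times$ because $u$ is not a $p$th power. At each of the places
$u=0$ and $u=\infty$ the functions $t^p$ and $u$ have different orders, so
$b(t)$ takes the value $\pm1$ there. Any other pole of
$b(t)=1-2u/(t^p+u)$ is a zero of $t^p+u$, and this zero is simple since
$d(t^p+u)=du$.

Near $X=\infty$, in the \'etale coordinate
$w=X^{-1}(1-b^mX^{-2m})^{-1/m}$, equation (\ref{AS}) reads
$y^p-y=vw^{-m}$, which does not involve $b$. The same is true near $X=0$.
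Hence the curves $C_b$ form a smooth family over $b\ne0,\infty$, and the
remaining assertions follow from smooth and proper base change.
\end{proof}

A faithful character of $G$ is a pair $(\psi,\chi)$ with $\psi\ne1$ and
$\chi$ of order $m$. For such a pair let $\Kl=\Kl_{\psi,\chi}$ be the
Kloosterman sheaf on $\Gm$ over $\FF_p$, whose trace at a point $s$ is
$$
-\sum_{x_1x_2=s}\chi(x_1)\psi(x_1+x_2).
$$
We use the following facts \cite[Thm.~4.1.1, \S7.4]{katz}. The sheaf $\Kl$
is lisse of rank $2$ and pure of weight $1$, and its determinant is the
Tate twist $\sL_\chi(-s)(-1)$ of a Kummer sheaf. At $0$ it is tame, and
inertia acts through the two characters $1$ and $\chi$. At $\infty$ both
of its breaks are $1/2$, and inertia acts irreducibly.

The eigenspaces of $G$ in $H^1(A_b)$ are the groups
$H^1_c\bigl(\Gm,\sL_\chi(x)\otimes\sL_\psi(v(x-b^m/x))\bigr)$ with
$(\psi,\chi)$ faithful. The substitution $x_1=vx$, $x_2=-vb^m/x$
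identifies such a group with
\begin{equation}\label{Gdef}
\sG=\sG_{\psi,\chi}=\sL_{\chi^{-1}}(v)\otimes\Kl_{\psi,\chi}(-ub^m).
\end{equation}
Thus $H^1(A_b)=\bigoplus\sG_{\psi,\chi}$ once $v$ is adjoined. In
particular $\dim A_b=\phi(pm)$, and $G$ acts on $A_b$ through the ring
$\ZZ[\zeta_{pm}]$.

\begin{lemma}\label{noniso}
The abelian variety $\sA$ is totally non-isotrivial.
\end{lemma}

\begin{proof}
We first show that the geometric monodromy group of $\Kl$ contains
${\rm SL}_2$. Its identity component is semisimple \cite[1.3.9]{weil2}, so
otherwise the group is finite. Since it is irreducible, a power of the
Frobenius at $s=1$ would then be scalar, and both eigenvalues of this
Frobenius would be $\sqrt p$ times a root of unity. Now embed
$\overline\QQ$ in $\overline\QQ_p$ so that $\chi$ is the inverse of the
Teichm\"uller character, and let $\varpi=\psi(1)-1$. Modulo $\varpi^2$,
$$
\sum_{x\in\FF_p^\times}\chi(x)\psi(x+x^{-1})
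\equiv\varpi\sum_{x\in\FF_p^\times}(1+x^{-2})\equiv-\varpi .
$$
So the trace has the valuation of $p^{1/m}$ and is not divisible by
$\sqrt p$, a contradiction.

If $\sA$ had a non-zero isotrivial factor, some $\sG_{\psi,\chi}$ would
have a non-zero vector fixed by the absolute Galois group of a finite
extension of $\overline F(T)$. As $-ub^m$ is transcendental over
$\overline F$, that group has open image in the geometric fundamental
group of $\Gm$. The vector would therefore be fixed by ${\rm SL}_2$.
\end{proof}

\begin{theorem}\label{genrank}
The group $\sA(\kbar(v,T))$ is torsion. In particular, $\sA(F(T))$ is
finite.
\end{theorem}

\begin{proof}
With $b$ as in (\ref{family}), the extension $\kbar(v,T)/\kbar(v,b)$ is
purely inseparable of degree $p$. Multiplication by $p$ therefore carries
$\sA(\kbar(v,T))$ into $\Gamma=A_b(\kbar(v,b))$, and it suffices to treat
$\Gamma$. All $\kbar$-points of an abelian variety over $\kbar$ are
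torsion, so the Lang--N\'eron theorem \cite{ln} shows that
$\Lambda=\Gamma/\Gamma_{\rm tors}$ is free of finite rank.

For $\lambda\in\kbar^\times$, the substitution
$$
(v,b,X,Z,y)\mapsto(\lambda^{-m}v,\ \lambda^2b,\ \lambda X,\ \lambda Z,\ y)
$$
preserves (\ref{AS}) and commutes with $G$. This gives an action of
$\kbar^\times$ on $\Lambda$. The action is trivial, because $\kbar^\times$
is divisible and ${\rm GL}(\Lambda)$ is residually finite. On the other
hand, $\lambda=-1$ fixes $v$ and $b$ and acts on the curve as the element
of order $2$ in $G$, which acts on $A_b$ as $-1$. Hence $\Lambda=0$.
\end{proof}

\section{Root numbers}\label{roots}

From now on $b\in F^\times$ is admissible. Only $b^m$ occurs in
(\ref{curve}), so we may and do assume that $b$ takes the value $1$ at
infinity. We write $L$-functions of sheaves in the variable $z=q^{-s}$,
including the Euler factors at all places. The involution $v\mapsto-v$
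interchanges the summands $\sG_{\psi,\chi}$ and $\sG_{\psi^{-1},\chi}$ of
$H^1(A_b)$, so over $F$ their sum is induced from either one. Therefore
\begin{equation}\label{Lfac}
L(A_b/F,s)^2=L(A_b/F',s)=\prod_{\psi,\chi}L(\sG_{\psi,\chi},q^{-s}),
\end{equation}
a product of $g$ factors. Fix one pair $(\psi,\chi)$.

Suppose $f$ is even. Then $2m$ divides $q-1$, so $\chi$ has two square
roots $\eta$ and $\eta\rho$ among the characters of $\kappa^\times$, where
$\rho$ is the quadratic character. For either square root, the sheaf
$$
\sF_\eta=\sL_{\eta^{-1}}(u)\otimes\Kl(-ub^m)
$$
is a descent of $\sG$ to $F$, and
\begin{equation}\label{split}
L(\sG,z)=L(\sF_\eta,z)\,L(\sF_{\eta\rho},z).
\end{equation}

\begin{theorem}\label{forced}
Let $f$ be even and let $b$ have degree $n$ as a function of $u$. Then
$\sF_\eta$ is geometrically irreducible with determinant
$\overline\QQ_\ell(-1)$, and $L(\sF_\eta,z)$ is a polynomial of degree
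$(m+2)n+1$. At least one of $q$ and $-q$ is a reciprocal root of it.
\end{theorem}

\begin{proof}
The determinant is $\sL_{\chi^{-1}}(u)\otimes\sL_\chi(ub^m)(-1)
=\overline\QQ_\ell(-1)$. The local monodromy is read off from the order of
$s=-ub^m$ at each place, and is shown in Table \ref{condtable}.
Irreducibility follows from the second row.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|cccc|}\hline
Place & Order of $s$ & Inertia & Conductor exponent\\ \hline
$u=0$ & $1$ & $\eta\oplus\eta^{-1}$ & $2$\\
$u=\infty$ & $-1$ & irreducible, breaks $1/2$ & $3$\\
pole of $b$ & $-m$ & both breaks $m/2$ & $m+2$\\
any other & $\ge0$, divisible by $m$ & trivial & $0$\\ \hline
\end{tabular}
\caption{Local monodromy of $\sF_\eta$}\label{condtable}
\end{center}
\end{table}

By the Grothendieck--Ogg--Shafarevich formula the degree is
$2+3+(m+2)n-4$, which is odd. Poincar\'e duality shows that
$\alpha\mapsto q^2/\alpha$ permutes the reciprocal roots, with their
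multiplicities, so one of them is fixed.
\end{proof}

In terms of root numbers, either $\sF_\eta$ or its constant quadratic twist
has root number $-1$. We will not need local root numbers to decide which:
the sign will come out of the $p$-adic calculation.

Now let $f$ be arbitrary, and regard $b$ as a function of $v$. Its poles
are still simple, and it is still a unit at $0$ and $\infty$. Put
\begin{equation}\label{sums}
S_n=\sum_{\substack{v,x\in\FF_{q^n}^\times\\ b(v)\ne\infty}}
\chi(x)\,\psi\bigl(v(x-b(v)^m/x)\bigr),\qquad
L^*(z)=\exp\Bigl(-\sum_{n\ge1}S_n\frac{z^n}n\Bigr).
\end{equation}

\begin{lemma}\label{same}
For any root of unity $\zeta$, the functions $L(\sG,z)$ and $L^*(z)$
vanish to the same order at $z=\zeta/q$.
\end{lemma}

\begin{proof}
Both are Euler products over the $v$-line. The sheaf $\sG$ has no inertia
invariants at $0$ (where the characters are $\chi^{\pm1}$), at $\infty$,
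or at the poles of $b$. So the Euler factors differ only at the zeros of
$b$. There $\sG$ is unramified and pure of weight $1$, while the inner sum
in (\ref{sums}) is a Gauss sum. The factors at these places thus have
their poles on $|z|=q^{-1/2}$.
\end{proof}

\section{Fibral rank bound I. The Dwork operator}\label{dwork}

Embed $\overline\QQ$ in $\overline\QQ_p$ so that $\chi$ is the inverse of
the Teichm\"uller character. Choose $\pi$ with $\pi^m=-p$ in such a way
that Dwork's function
$$
\Theta(y)=\exp(\pi(y-y^p))=\sum_k\theta_ky^k
$$
has $\Theta(1)=\psi(1)$. We normalize the valuation by $\ord\pi=1$, so that
$\ord p=m$. The coefficients $\theta_k$ lie in $\ZZ_p[\pi]$ and satisfy
\begin{equation}\label{theta}
\ord\theta_k\ge k\quad(k<p^2),\qquad
\ord\theta_k\ge km^2/p^2\ge k/2\quad(\text{all }k).
\end{equation}
The first inequality holds because $\Theta(y)$ agrees with the
Artin--Hasse exponential of $\pi y$ in degrees below $p^2$. For the second,
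see \cite[\S4]{dwork}.

Let $\kappa'$ be a finite field over which $b$ splits as a function of $v$,
and let $R$ be the ring obtained by adjoining $\pi$ to the Witt vectors of
$\kappa'$. We lift $b$ to
$$
b=\prod_{a\in S}(v-a)^{\mu_a},
$$
where $S\subset R^\times$ is a set of Teichm\"uller elements. Write $S^+$
for the zeros and $S^-$ for the poles, so $\mu_a=-1$ on $S^-$. Let $b_\nu$
be the function obtained by replacing each $a$ with $a^{p^\nu}$. Then
$b_f=b$. A subscript $\nu$ on any object defined below means that it is
formed from $b_\nu$.

Let $B=R[v,(v-a)^{-1}:a\in S]$. By partial fractions, $B\,dv$ has the
$R$-basis
$$
\omega_{a,j}=\frac{dv}{(v-a)^{j+1}}\quad(a\in S,\ j\ge0),\qquad
\omega_{\infty,j}=v^{j-1}dv\quad(j\ge1).
$$
For $a\in S\cup\{\infty\}$, let $j_a(h)$ be the order of the pole at $a$
when $h$ is a function, and one less than this order when $h$ is a
differential. With $Z=b/X$, every element of $B[X^{\pm1}]$ or of
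$B[X^{\pm1}]\,dv$ is uniquely a sum of terms $X^ih$ $(i\ge0)$ and $Z^ih$
$(i>0)$, with $h$ in $B$ or $B\,dv$.

\begin{definition}
The {\it weight} of a non-zero term $X^ih$ or $Z^ih$ is
$$
\max\bigl\{\,i,\ \ m\,j_\infty(h),\ \ i+2j_a(h)\ (a\in S)\,\bigr\}.
$$
The weight of a sum is the largest weight of its terms. An element has
{\it type} $(n,w)$ if it is $\pi^n$ times an element of weight at most $w$.
\end{definition}

The weight of a product is at most the sum of the weights. For a product
of an $X$-term and a $Z$-term, this uses $XZ=b$ together with
$j_\infty(b)=0$ and $j_a(b)\le1$. The phase
$$
P=v(X^m-Z^m)
$$
has weight $m$.

Let $M$ be the $R$-module of finite sums $\sum X^i\omega_i$, where
$i\in\ZZ$ satisfies $i\equiv1\bmod m$ and $\omega_i\in B\,dv$ has no poles
on $S^+$. It has a basis $\sE$ consisting of the elements
\begin{equation}\label{basis}
\begin{array}{lll}
X^i\omega_{a,j},& i>0,\ \ i\equiv1\bmod m,& a\in S^-\cup\{\infty\},\\[2pt]
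Z^i\omega_{a,j},& i>0,\ \ i\equiv-1\bmod m,& a\in S^-\cup\{\infty\},
\text{ or }a\in S^+\text{ and }j<i\mu_a .
\end{array}
\end{equation}
Their weights are $i+2j$ for $a\in S$ and $\max(i,mj)$ for $a=\infty$. So
{\em every weight in $\sE$ is odd or divisible by $m$}. The elements of
$M$ of weight at most $w$ are spanned by the members of $\sE$ of weight at
most $w$, which are finite in number.

We now define the operator. All infinite sums below converge
$\pi$-adically. For $a\in S$ we have
\begin{equation}\label{delta}
v^p-a^p=(v-a)^p(1+p\,\delta_a),
\end{equation}
where $\delta_a$ is a polynomial over $R$ in $(v-a)^{-1}$ of degree at most
$m$. Hence every integral power of
$$
\beta=b_1(v^p)/b(v)^p=\prod_a(1+p\,\delta_a)^{\mu_a}
$$
is $1$ plus a sum of elements of type $(ml,2ml)$ with $l\ge1$.

Let $\tr$ be the trace map on differentials for $v\mapsto v^p$. It sends
$\omega_{\infty,j}$ to $\omega_{\infty,j/p}$ if $p\mid j$ and to $0$
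otherwise. By the compatibility of traces with residues,
\begin{equation}\label{trace}
\tr\omega_{a,j}=\sum_{k\ge0}\gamma_{jk}\,\omega_{a^p,k},
\end{equation}
where $\gamma_{jk}$ is the coefficient of $(v-a)^j$ in $(v^p-a^p)^k$. By
(\ref{delta}), $\gamma_{jk}$ is divisible by $p^{l+1}$ unless
$pk\le j+ml$. For $i\in\ZZ$ define
$$
U(X^i\omega)=\begin{cases}X^{i/p}\tr\omega&\text{if }p\mid i,\\
0&\text{otherwise.}\end{cases}
$$
Then $U(M)\subset M_1$, and $U(Z^{pi}\omega)=Z_1^i\tr(\beta^{-i}\omega)$.
These formulas show that
\begin{equation}\label{Utype}
\begin{gathered}
U\text{ sends an element of weight at most }w\text{ to}\\
\text{a sum of elements of type }\bigl(ml,\ (w+2ml)/p\bigr),\quad l\ge0.
\end{gathered}
\end{equation}

The Frobenius structure of $\sL_\psi(P)$ is the function
$$
H=\exp\bigl(\pi(P(v,X)-P_1(v^p,X^p))\bigr),
$$
by which we mean $H=H'H''$ with
$$
H'=\Theta(vX^m)\,\Theta(-vZ^m),\qquad
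H''=\exp\bigl(\pi v^pZ^{pm}(\beta^m-1)\bigr).
$$
As series in $X^{\pm m}$, neither factor has poles on $S^+$. So
$\alpha_0=U\circ H$ maps the completion of $M$ to that of $M_1$. Write
$$
\alpha_0(e')=\sum_{e\in\sE_1}c_{e,e'}\,e\qquad(e'\in\sE).
$$

\begin{lemma}\label{est}
Let $e$ and $e'$ have weights $W$ and $W'$, and suppose
$n=\ord c_{e,e'}$ is finite. Then:
\begin{enumerate}
\item $pW\le W'+2mn$;
\item $pW\le W'+m(n+2)$ if $n\le p+1$;
\item $pW\le W'+mn$ if $n<p$, and also if $n=p$ and $W'=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $w-mk$ the {\it excess} of the type $(k,w)$. By (\ref{theta}), $H'$ is
$1$ plus a sum of elements of type $(k,w)$ with $k\ge1$. The excess is at
most $mk$, and it is at most $0$ when $k<m^2$.

For $r\ge1$ we have $\ord(\pi^r/r!)\ge1$, and $(\beta^m-1)^r$ is a sum of
elements of type $(ml,2ml)$ with $l\ge r$. Hence $H''$ is $1$ plus a sum of
elements of type
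$$
\bigl(1+ml,\ m(p+2)l\bigr),\qquad l\ge1.
$$
The excess of this type is $m(3l-1)$, which is at most $m(1+ml)$.

Multiply out $U(H'H''e')$ using (\ref{Utype}), and note that
$2ml\le m\cdot ml$. We find that $pW$ is at most $W'+mn$ plus the excesses
of one term of $H'$ and one term of $H''$, whose exponents of $\pi$ add up
to at most $n$. This proves (1). If $n\le p+1$ then $n<m^2$, so the only
term that can have positive excess is the term $l=1$ of $H''$. Its exponent
is $p$ and its excess is $2m$. This proves (2), and (3) for $n<p$.

If $n=p$, the term $l=1$ of $H''$ can only be paired with the term $1$ of
$H'$. If moreover $W'=1$ then $e'=X\omega_{a,0}$. Since $H''$ involves only
powers of $X^p$, the operator $U$ kills this product. So the term does not
contribute, and (3) follows.
\end{proof}

Define $h(W)=W$ for $W\le m$, and $h(W)=m+1/m$ for $W>m$.

\begin{corollary}\label{rows}
With the same notation, $\ord c_{e,e'}\ge h(W)+(W-W')/m$.
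\end{corollary}

\begin{proof}
Put $d=n-(W-W')/m$, an element of $\frac1m\ZZ$. It suffices to show that
$d\ge W$ or $d>m$. In case (3) of the lemma we have $d\ge W$. In general, a
bound $pW\le W'+mk$ gives $d\ge n-(k-W')/p$. For $n\ge p+2$ we take $k=2n$
and obtain
$$
d\ge\frac{n(p-2)+1}p\ge\frac{p^2-3}p>m.
$$
For $n=p+1$ we take $k=p+3$ and obtain $d\ge p-2/p>m$. There remains $n=p$
with $W'\ne1$. No element of $\sE$ has weight $2$, so $W'\ge3$, and
$k=p+2$ gives $d\ge m+1/p$.
\end{proof}

Let $\alpha=\alpha_{f-1}\circ\cdots\circ\alpha_0$, an $R$-linear operator
on the completion of $M$. For $0<\varepsilon\le1/(2m)$, consider the Banach
space of series $\sum c_ee$ in which
$\ord c_e-\varepsilon\,{\rm weight}(e)\to\infty$. Lemma \ref{est}(1) gives
$\ord c_{e,e'}\ge\varepsilon(pW-W')$, so $\alpha$ is completely continuous
on this space. Its Fredholm determinant
$$
D(z)=\det(1-z\alpha)
$$
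is given by the usual sums of principal minors, and so does not depend on
$\varepsilon$. The union of these Banach spaces is the weak completion of
$M$ with $p$ inverted.

\begin{theorem}\label{traceformula}
We have $L^*(z)=D(z)\,D(q^2z)/D(qz)^2$.
\end{theorem}

\begin{proof}
We use the trace formula of Dwork, Reich and Monsky (\cite{reich},
\cite{monsky}; see also \cite[\S3]{wan2}), in the following form. Let $V$
be the complement of a hypersurface in $\Gm^2$ over $\FF_Q$, with
coordinates $(v,x)$. Let $U_Q$ be $Q^{-2}$ times the trace along
$(v,x)\mapsto(v^Q,x^Q)$, acting on overconvergent functions on $V$. Then,
for any such function $J$, the number $(Q-1)^2\Tr(U_Q\circ J)$ is the sum
of the values of $J$ at the Teichm\"uller lifts of the points of
$V(\FF_Q)$.

Take $Q=q^n$, let $V$ be the complement of the poles of $b$, and identify a
function $J$ of $v$ and $x=X^m$ with the form $XJ\,dv/v$. Then $\alpha^n$
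becomes $U_Q\circ J$ for
$$
J=x^{-(Q-1)/m}\prod_{\nu=0}^{fn-1}H_\nu\bigl(v^{p^\nu},X^{p^\nu}\bigr).
$$
At a Teichm\"uller point the first factor is $\chi(x)$ and the product is
$\psi(P)$. So $(Q-1)^2\Tr\alpha^n=S_n$, where for the moment poles along
$v=0$ are allowed.

To allow these poles is to adjoin to $\sE$ the forms $X^iv^{-j}dv/v$ with
$j\ge0$ and $i\equiv1\bmod m$. The diagonal entry of $\alpha^n$ at such a
form is zero. Indeed, $H$ is regular along $v=0$ with value $1$. If $j>0$
the order of the pole drops, and if $j=0$ the residue $X^i$ is sent to
$X^{i/Q}$ or to $0$, with $i\ne0$. Hence the trace is the same on the weak
completion of $M$, and the theorem follows by exponentiating.
\end{proof}

\section{Fibral rank bound II. The side of slope $1$}\label{slope}

By Corollary \ref{rows}, the numbers
$$
c^{\,\circ}_{e,e'}=\pi^{-h(W)-(W-W')/m}\,c_{e,e'}
$$
lie in $R[\pi^{1/m}]$. We need their reductions modulo the maximal ideal
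when $W,W'\le m$. Table \ref{lowtable} lists the members of $\sE$ in this
range.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|ccc|}\hline
Element & Range & Weight\\ \hline
$X\omega_{a,j}$ & $a\in S^-$, $0\le j<m/2$ & $2j+1$\\
$Z^{m-1}\omega_{a,0}$ & $a\in S$ & $m-1$\\
$X\,dv$, $Z^{m-1}dv$ & & $m$\\ \hline
\end{tabular}
\caption{Basis elements of weight at most $m$}\label{lowtable}
\end{center}
\end{table}

\begin{lemma}\label{blocks}
Identify $\sE$ with $\sE_1$ by $a\mapsto a^p$. The reduction of the matrix
$(c^{\,\circ}_{e,e'})_{W,W'\le m}$ is block diagonal with respect to the
weight. The blocks with $W<m$ are diagonal and invertible. The block with
$W=m$ is $-\tau$, where
$\tau=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
\end{lemma}

\begin{proof}
If $W\ne W'$ then the bound in Corollary \ref{rows} is not an integer. It
is therefore strict, because $c_{e,e'}\in R$.

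Suppose $W=W'$. Modulo $\pi^p$ we have $H\equiv\sum_{n<p}\pi^nP^n/n!$. The
term $n=0$ contributes nothing to $c_{e,e'}$, since the degree of $e'$ in
$X$ is $1$ or $1-m$, and neither is divisible by $p$. For $0<n<W$ the
element $P^ne'$ has weight less than $pW$, so by (\ref{Utype}) its
contribution is divisible by $\pi^np$, hence by $\pi^{W+1}$. The terms with
$n>W$ are divisible by $\pi^{W+1}$ as well. Thus the reduction of
$W!\,c^{\,\circ}_{e,e'}$ is the coefficient of $e$ in $U(P^We')$, computed
in characteristic $p$. There $\beta=1$, and $\tr$ sends $\omega_{a,j}$ to
$\omega_{a^p,j/p}$ if $p\mid j$ and to $0$ otherwise.

Expand
$$
P^W=v^W\sum_r(-1)^r\binom WrX^{m(W-r)}Z^{mr}.
$$
Let $d'$ and $d$ be the degrees in $X$ of $e'$ and $e$. Only the term with
$d'+m(W-2r)=pd$ contributes. This condition reads
$$
W-2r=1,\quad 1-m,\quad -m,\quad 2
$$
for $(d',d)=(1,1)$, $(1-m,1-m)$, $(1,1-m)$, $(1-m,1)$ respectively. So
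$d=d'$ when $W$ is odd, and $d\ne d'$ when $W=m$. We go through the four
cases.

If $e'=X\omega_{a,j}$ then $W=2j+1$ and $r=j$. The relevant term of
$P^We'$ is
$$
(-1)^j\binom Wj\,X^p\,v^Wb^{mj}\,\omega_{a,j}.
$$
We want its coefficient of $\omega_{a',pj}$ for $a'\in S^-$. If $a'\ne a$
then the pole at $a'$ has order at most $mj<pj+1$, and the coefficient is
zero. If $a'=a$ it is $(-1)^j\binom Wja^W({\rm res}_a\,b\,dv)^{mj}$, which
is non-zero because $W<p$, $a\ne0$, and $b$ has a pole of order exactly
$1$ at $a$.

If $e'=Z^{m-1}\omega_{a,0}$ then $W=r=m-1$. The relevant term is
$-Z^{p(m-1)}v^W\omega_{a,0}$. The form $v^W\omega_{a,0}$ has residue
$a^W\ne0$ at $a$ and no pole at the other points of $S$.

If $e'=X\,dv$ then $W=r=m$, and the relevant term is
$Z^{p(m-1)}v^mb\,dv$. If $e'=Z^{m-1}dv$ then $W=m$ and $r=m/2-1$; as
$(-1)^r\binom mr=1$ in $\FF_p$, the relevant term is
$X^pv^mb^{mr+m-1}dv$. In both cases the coefficient of
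$\omega_{\infty,p}=v^mdv$ is $1$, since $b(\infty)=1$. Finally,
$m!=-1$ in $\FF_p$.
\end{proof}

The {\it slope} of $\gamma\in\overline\QQ_p^{\,\times}$ is
$\ord\gamma/\ord q$.

\begin{theorem}\label{slopethm}
The function $L^*(z)$ has no reciprocal pole of slope $1$, and it has
exactly two reciprocal zeros of slope $1$, counted with multiplicity. They
are $q\epsilon_1$ and $q\epsilon_2$, where the units $\epsilon_1$ and
$\epsilon_2$ reduce to $1$ and $(-1)^f$.
\end{theorem}

\begin{proof}
By the Cauchy--Binet formula, the coefficient of $(-z)^n$ in $D(z/q)$ is
$$
q^{-n}\sum_{I_0,\dots,I_{f-1}}\ \prod_{\nu=0}^{f-1}
\det\,(c_{e,e'})_{e\in I_{\nu+1},\,e'\in I_\nu}.
$$
Here $I_\nu$ runs over the $n$-element subsets of $\sE_\nu$, we put
$I_f=I_0$, and the $\nu$th minor is taken from the matrix of $\alpha_\nu$.
When we pass from $c$ to $c^{\,\circ}$, the exponents $(W-W')/m$ cancel
around the cycle. As $q=(-\pi^m)^f$, the coefficient equals
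\begin{equation}\label{CB}
\sum_{I_0,\dots,I_{f-1}}\ \prod_{\nu=0}^{f-1}\pi^{\Delta(I_\nu)}
\det\,(-c^{\,\circ}_{e,e'})_{e\in I_{\nu+1},\,e'\in I_\nu},
\end{equation}
where $\Delta(I)=\sum_{e\in I}\bigl(h({\rm weight}(e))-m\bigr)$.

Among all finite sets $I$, the quantity $\Delta(I)$ takes its least value
$\Delta_0$ precisely when $I$ contains every element of weight less than
$m$ and no element of weight greater than $m$. Let $N$ be the number of
elements of weight less than $m$. By (\ref{CB}) and Lemma \ref{blocks}, the
entire series $\pi^{-f\Delta_0}D(z/q)$ has integral coefficients, and its
reduction is a non-zero constant times
$$
z^N\det(1-z\tau^f)=z^N(1-z)\bigl(1-(-1)^fz\bigr).
$$
By Weierstrass preparation, $D$ has $N$ reciprocal zeros of slope less than
$1$ and two of slope $1$, and the latter are as described.

Since $h\ge1$ on $\sE$, formula (\ref{CB}) also shows that every reciprocal
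zero of $D$ has slope at least $1/m$. Those of $D(qz)$ and $D(q^2z)$
therefore have slope greater than $1$, and we conclude by Theorem
\ref{traceformula}.
\end{proof}

\begin{corollary}\label{anrank}
The reciprocal roots of $L(\sG,z)$ that are $q$ times a root of unity are
exactly $q$ and $(-1)^fq$, counted with multiplicity. If $f$ is even, each
of $L(\sF_\eta,z)$ and $L(\sF_{\eta\rho},z)$ has a simple zero at $z=1/q$
and does not vanish at $z=-1/q$.
\end{corollary}

\begin{proof}
Let $f$ be even. By Theorem \ref{forced}, each factor in (\ref{split}) has
a reciprocal root $\pm q$. By Lemma \ref{same} these two roots are the
numbers $q\epsilon_1$ and $q\epsilon_2$ of Theorem \ref{slopethm}. Since
$\epsilon_i$ reduces to $1$ and $p$ is odd, $\epsilon_1=\epsilon_2=1$.

If $f$ is odd, the even case over $\FF_{q^2}$ gives $\epsilon_i^2=1$, so
$\epsilon_1=1$ and $\epsilon_2=-1$. In both cases Lemma \ref{same} and
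Theorem \ref{slopethm} exclude any further root of this kind.
\end{proof}

The corollary makes no reference to an embedding in $\overline\QQ_p$. It
therefore holds for all faithful pairs $(\psi,\chi)$ at once.

\begin{remark}
There are two simple checks on the calculation. For $b=1$, summing over $v$
in (\ref{sums}) gives $L^*(z)=(1-qz)(1-(-1)^fqz)$ directly. For $b$ of
degree $n$ in $u$, Table \ref{lowtable} gives $N=(m+2)n+\#S^+$. The zeros
of $b$ account for $\#S^+$ of these roots, as in the proof of Lemma
\ref{same}. That leaves $(m+2)n$ roots of $L(\sG,z)$ with slope less than
$1$, as many with slope greater than $1$ by duality, and two with slope
$1$. The total agrees with the degree given by Theorem \ref{forced}.
\end{remark}

\section{Heegner points}\label{heegner}

We use two results from the literature. The first is the theorem of Kato
and Trihan \cite{kt}, which completes work of Artin--Tate, Milne and
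Schneider. For an abelian variety over a global function field, the rank is
at most the analytic rank. Equality holds if and only if $\Sha$ is finite,
and this happens if and only if one primary component of $\Sha$ is finite.
The second is the following consequence of Qiu's Gross--Zagier formula.

\begin{theorem}[Drinfeld, Qiu]\label{GZ}
Let $\sF$ be a geometrically irreducible $\ell$-adic representation of
$\Gal(F^{\rm sep}/F)$ of rank $2$, unramified almost everywhere, with
determinant $\overline\QQ_\ell(-1)$. Let $E/F$ be a quadratic extension
such that the $L$-function of $\sF$ over $E$ has a simple zero at $s=1$.
Then there is a simple abelian variety $A'$ over $F$ such that $\sF$ is a
constituent of $H^1(A')$ and $A'(E)$ is infinite.
\end{theorem}

\begin{proof}
Let $\Pi$ be the cuspidal representation of ${\rm GL}_2$ over $F$, with
trivial central character, that corresponds to $\sF$ \cite{lafforgue}. Its
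base change $\Pi_E$ has root number $-1$, so the set $\Sigma$ of places of
$F$ at which $\Pi_E$ has local root number $-1$ has odd size. Let
$\mathbf B$ be the incoherent quaternion algebra ramified at $\Sigma$. By
the theorem of Tunnell and Saito, $E$ is non-split and $\Pi$ is in the
discrete series at each place of $\Sigma$, and the product of the local
toric periods is non-zero on the transfer of $\Pi$ to $\mathbf B^\times$
\cite[\S1.3]{qiu}.

This transfer occurs, tensored with $\sF$, in the cohomology of the modular
curves attached to $\mathbf B$ (\cite{drinfeld}, \cite{lls}; see
\cite[\S\S2--3]{qiu}). It therefore defines a simple quotient $A'$ of their
Jacobians. By \cite[Thm.~1.2.1]{qiu}, with the trivial character of $E$,
the height pairing of Heegner points on $A'$ and on its dual is a non-zero
constant times $L'(1/2,\Pi_E)$ times the product of the local periods. So
some Heegner point in $A'(E)\otimes\QQ$ is non-zero.
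\end{proof}

One point of infinite order will be enough, for the following reason.

\begin{lemma}\label{even}
The rank of $A_b(\kbar(v))$ is divisible by $2g$.
\end{lemma}

\begin{proof}
The space $V=A_b(\kbar(v))\otimes\QQ$ has finite dimension over the field
$\QQ(\zeta_{pm})$, whose degree is $g$. Choose $\xi\in\kbar^\times$ of
order $2m$. The map $\iota:(X,Y)\mapsto(\xi X,-Y)$ is an automorphism of
$C_b$ over $\kbar(u)$. Conjugation by $\iota$ inverts the factor $\FF_p$ of
$G$ and fixes the factor $\FF_p^\times$. The same is true of the Galois
involution $\sigma:v\mapsto-v$, and $\sigma$ commutes with $\iota$. Thus
$\sigma\iota$ is a $\QQ(\zeta_{pm})$-linear operator on $V$. Its square is
$\xi^2\in\FF_p^\times\subset G$, which acts as a primitive $m$th root of
unity. That root of unity is not a square in $\QQ(\zeta_{pm})$, because $m$
is even and $p$ is odd. So $V$ has even dimension.
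\end{proof}

\begin{proof}[Proof of Theorem $\ref{bthm}$]
Suppose first that $c=1$ and $f$ is even. Choose a non-square
$d\in\kappa^\times$ and let $E=F(\sqrt{du})$, a subfield of $\kbar(v)$. The
$L$-function of $\sF_\eta$ over $E$ is
$$
L(\sF_\eta,z)\,L(\sF_{\eta\rho},-z),
$$
which has a simple zero at $z=1/q$ by Corollary \ref{anrank}. Let $A'$ be
given by Theorem \ref{GZ}. The representation $\sF_\eta$ also occurs in
$H^1(A_b)$, which contains the representation induced from $\sG$. By
Zarhin's isogeny theorem \cite{zarhin} there is a non-zero homomorphism
$A'\to A_b$ over $F$, and its kernel is finite since $A'$ is simple. Hence
$A_b(E)$ has positive rank.

By Lemma \ref{even}, $A_b$ has rank at least $2g$ over $\kappa_1(v)$ for
every sufficiently large finite field $\kappa_1\supset\kappa$. Its analytic
rank there is $2g$, by (\ref{Lfac}) and Corollary \ref{anrank}. The two
ranks are therefore equal, and $\Sha(A_b/\kappa_1(v))$ is finite.

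Now let $c$ and $f$ be arbitrary. A finite constant extension returns us to
the case just treated, so $\Sha(A_b/\kappa_1(v))$ is finite for some
$\kappa_1$. Restriction from $F$ to $\kappa_1(v)$ is injective on the
primary components of $\Sha$ for primes not dividing $[\kappa_1(v):F]$.
By the theorem of Kato and Trihan, $\Sha(A_b/F)$ is finite and the rank of
$A_b(F)$ is the analytic rank.

It remains to compute the latter. Introducing $c$ replaces $x$ by $cx$ in
the phase, which multiplies the trace of $\sG$ at a point over $\FF_{q^n}$
by $\chi(\Nm c)^{-n}$, where $\Nm=\Nm_{\kappa/\FF_p}$. Formula (\ref{Lfac})
is still valid. Since $\chi(\Nm(-1))=(-1)^f$, the two roots in Corollary
\ref{anrank} become
$$
\chi(\Nm(c))^{-1}q\qquad\text{and}\qquad\chi(\Nm(-c))^{-1}q.
$$
The character $\chi$ is faithful on $\FF_p^\times$, so exactly $r(c)$ of
them are equal to $q$. This holds for each of the $g$ factors in
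(\ref{Lfac}), and so $\ord_{s=1}L(A_b/F,s)=r(c)g/2$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{mainthm}$]
The assertions about the generic fiber are Lemma \ref{noniso} and Theorem
\ref{genrank}, which are unaffected by $c$. The assertions about the fibers
follow from Lemma \ref{adm} and Theorem \ref{bthm}, since they are
invariant under isogeny. Clearly $r(1)\ge1$. If $c$ generates
$\kappa^\times$ then $\Nm c$ has order $m\ge4$, so $r(c)=0$.
\end{proof}

\end{document}
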